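\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\def\fgl{\mathfrak{gl}}
\def\BF{\mathbb{F}}\def\BK{\mathbb{K}}\def\BQ{\mathbb{Q}}\def\BZ{\mathbb{Z}}
\def\CA{\mathcal{A}}\def\CC{\mathcal{C}}\def\CE{\mathcal{E}}\def\CN{\mathcal{N}}
\def\CO{\mathcal{O}}\def\CR{\mathcal{R}}\def\CZ{\mathcal{Z}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\bz{\mathbf{z}}
\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}
\def\se{\mathsf{e}}\def\ssf{\mathsf{f}}\def\sx{\mathsf{x}}
\def\sE{\mathsf{E}}\def\sF{\mathsf{F}}\def\sK{\mathsf{K}}
\def\cR{\check{R}}\def\tR{\widetilde{R}}\def\tL{\widetilde{L}}
\def\e{\varepsilon}\def\ph{\varphi}\def\bc{\bar{c}}\def\op{\mathrm{op}}
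\def\End{\operatorname{End}}\def\Res{\operatorname{Res}}\def\res{\operatorname{res}}
\def\str{\operatorname{str}}\def\tp{\operatorname{top}}\def\diag{\operatorname{diag}}
\def\UU{U_{q,p}(\ddot{\fgl}_{n|m})}

\begin{document}

\title{The matrix shuffle algebra of quantum toroidal $\fgl_{n|m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} realized quantum toroidal $\fgl_n$ as the double of a shuffle algebra of matrix-valued rational functions. Garbali and Negu\c{t} conjectured that the analogous double for $\fgl_{n|m}$ is isomorphic to the quantum toroidal superalgebra. We construct such an isomorphism for all $n+m\geq 2$, including $n=m$, and all parity sequences. We also show that the matrix shuffle algebra is cut out by a single wheel condition, is generated in degree one, and has an explicit PBW basis.
\end{abstract}

\maketitle

\section{Introduction}

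\subsection{}
Quantum toroidal $\fgl_n$ is a double shuffle algebra in two ways:
\begin{itemize}
\item with scalar rational functions in colored variables (\cite{E,FO,Tor});
\item with $\End(V^{\otimes k})$--valued rational functions, where $\dim V=n$ and the product is built from the trigonometric $R$--matrix (\cite[Theorem 1.5]{Tale}).
\end{itemize}
The second construction makes sense when $V$ is a superspace of dimension $n|m$. Garbali and Negu\c{t} (\cite{GN}) conjectured that its double is then the quantum toroidal superalgebra of \cite{BM1,Red}. The proof for $m=0$ in \cite{Tale} goes through a presentation of the toroidal algebra by slope subalgebras, which was established in \cite{PBW} in the even case. Our route uses neither of these two results.

\subsection{}
Let $V$ have dimension $n|m$, with $N=n+m\geq2$, and fix a homogeneous basis in any order. We work over $\BF=\BQ(q,p)$, where $p$ is the parameter $\bar q^2$ of \cite{Tale}. The matrix shuffle algebra
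$$
\CA^+=\bigoplus_{k\geq0}\CA_k,\qquad \CA_k\subset\End(V^{\otimes k})(z_1,\dots,z_k)
$$
is introduced in Definition \ref{def:shuffle}. Only one residue condition is imposed there, whereas \cite[Definition 4.8]{Tale} imposes one for each composition of $k$.

\begin{theorem}\label{thm:A}
The algebra $\CA^+$ is generated by $\CA_1=\End(V)[z^{\pm1}]$. The ordered monomials in the elements $F^{(k)}_{ij}$ of \eqref{eq:F}, with respect to any total order, form a basis of $\CA^+$.
\end{theorem}

For $m=0$, the algebra of \cite{Tale} contains $\CA_1$ and is contained in ours. Hence the two coincide, and the higher wheel conditions of \emph{loc.\ cit.} are redundant.

Let $\CA^-$ be the shuffle algebra with $p$ replaced by $p^{-1}q^{2m-2n}$. Let $\CE$ be quantum affine $\fgl_{n|m}$ in the RTT presentation, with halves $\CE^\pm$. Let $\UU$ be the (reduced) quantum toroidal superalgebra, recalled in Subsection \ref{sub:toroidal}.

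\begin{theorem}\label{thm:B}
For all $n+m\geq2$ and all parity sequences, there is an isomorphism
$$
\UU\ \cong\ \CA=\CA^+\otimes\CE\otimes\CA^{-,\op}
$$
onto the double shuffle algebra of Definition \ref{def:double}. The subalgebras $\CA^+\CE^+$ and $\CE^-\CA^{-,\op}$ carry topological coproducts extending the RTT coproduct, and $\CA$ is their Drinfeld double.
\end{theorem}

\subsection{}
The isomorphism is explicit on the Drinfeld currents, see \eqref{eq:Phi}. It identifies $\CE$ with the \emph{vertical} subalgebra, while that of \cite{Tale} identifies $\CE$ with the \emph{horizontal} one. The two quantum affine subalgebras are exchanged by the Miki automorphism, which is known for $m=0$ (\cite{Mi1,Mi2}) and for $n\neq m$, $N\geq4$ (\cite[Theorem 5.9]{BM2}). In the remaining cases we obtain only the vertical version. We also do not revisit the formulas for commuting elements that \cite{GN} derive from their conjecture.

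\subsection{}
The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:shuffle} defines $\CA^+$.
\item Section \ref{sec:gen} proves Theorem \ref{thm:A}. We solve the problem at $q=1$, using the filtration by residues of \cite{FHHSY,Tor,Tale}. We then pass to generic $q$ by showing that any obstruction would be supported at points which survive at $q=1$.
\item Section \ref{sec:quantum} treats the quantum affine and toroidal algebras. The Gauss decomposition there is that of \cite{DF}, in the parabolic form of \cite{BK}. For the standard parity see \cite{FHS,Z,XLZ}. We include proofs because we need all parities.
\item Section \ref{sec:double} constructs the double, in the manner of \cite{BB,Ma,Tale}, and proves Theorem \ref{thm:B}.
\end{itemize}

\subsection{}
Let $v_1,\dots,v_N$ be the basis of $V$. Put $s_i=1$ or $-1$ according as $v_i$ is even or odd, extend $s_i$ periodically to $i\in\BZ$, and set
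$$
q_i=q^{s_i},\qquad \kappa=q-q^{-1},\qquad \nu=n-m .
$$
Tensor products, commutators, opposite algebras and permutations obey the Koszul sign rule. The flip is $P=\sum s_jE_{ij}\otimes E_{ji}$. An ordered monomial contains each odd generator at most once. Subscripts indicate tensor factors, and $0$ denotes an auxiliary copy of $V$. We write $\delta(z)=\sum_{k\in\BZ}z^k$, and normalize residues by
$$
\Res_{z_b=pz_a}X=(1-z_b/pz_a)X\big|_{z_b=pz_a}.
$$
Finally, $\BK=\BQ(p)$, the ring $\CO\subset\BF$ is the localization of $\BK[q]$ at $q=1$, and \emph{reduction} means reduction modulo $q-1$.

\section{Shuffle algebras and super $R$--matrices}\label{sec:shuffle}

\subsection{}
Set $r_i(x)=\frac{q_i-xq_i^{-1}}{1-x}$. The Perk--Schultz $R$--matrix is
$$
R(x)=\sum_{i\neq j}E_{ii}\otimes E_{jj}+\sum_{i,j}a_{ij}(x)E_{ij}\otimes E_{ji},
$$
where $a_{ii}=r_i$ and $a_{ij}(x)=s_j\kappa\,x^{\delta_{i<j}}/(1-x)$ for $i\neq j$. It satisfies the Yang--Baxter equation and reduces to $1$. It has a simple pole at $x=1$ with residue $\kappa P$, and
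$$
R_{12}(x)R_{21}(1/x)=f(x):=\frac{(1-xq^2)(1-xq^{-2})}{(1-x)^2}.
$$
Let $\star$ be the product of $\End(V)\otimes\End(V)^\op$. On the span of the $E_{ij}\otimes E_{ji}$, it is the product of the coefficient matrices. The matrix $a(x)$ is a rank one perturbation of the triangular matrix $a(0)$, and inverting it gives the crossing relation
\begin{equation}\label{eq:cross}
\det a(x)=\frac{q^\nu-xq^{-\nu}}{1-x},\qquad R_{12}(x)\star D_2R_{21}(q^{2\nu}/x)D_2^{-1}=1,
\end{equation}
where $D=\diag(q_1^2\cdots q_{i-1}^2q_i)_{1\leq i\leq N}$.

\subsection{}\label{sub:transparent}
Write $V(\bu)$ for $V^{\otimes k}$ with its factors labeled by $\bu=(u_1,\dots,u_k)$. Let $\cR=RP$. We regard $\cR_a(u_{a+1}/u_a)$, acting on the factors $a$ and $a+1$, as an operator which exchanges the labels $u_a$ and $u_{a+1}$. If $\bv$ is a permutation of $\bu$, the \emph{reordering}
$$
[\bv\leftarrow\bu]:V(\bu)\to V(\bv)
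$$
is the product of these operators along a reduced word. A composition of reorderings is a reordering times a product of $f$'s. Reorderings are defined and invertible when no ratio of two labels is $1$ or $q^{\pm2}$.

Suppose $\bu$ and $\bv$ are two such sequences with a common label $t$. We call $Z:V(\bu)\to V(\bv)$ \emph{transparent at $t$} if it takes the form $1\otimes Y$ once we reorder its source and target so that $t$ comes first. The following rules are immediate.
\begin{enumerate}
\item[(a)] Reorderings are transparent at every label.
\item[(b)] A composition of operators transparent at $t$ is transparent at $t$.
\item[(c)] The operator $1^{\otimes l}\otimes Z$ is transparent at its first $l$ labels, and wherever $Z$ is.
\end{enumerate}

We view $X\in\End(V^{\otimes k})(\bz)$ as an operator $V(\bz p)\to V(\bz)$. The group $S_k$ acts on such $X$ by $X\mapsto[\bu\leftarrow\bz]^{-1}X(\bu)[\bu p\leftarrow\bz p]$, where $\bu$ runs over the permutations of $\bz$. We call the invariants \emph{symmetric}.

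\begin{definition}\label{def:shuffle}
Let $\CA_k$ consist of the symmetric functions
$$
X=\frac{r(z_1,\dots,z_k)}{\prod_{a\neq b}(z_b-pz_a)},\qquad r\in\End(V^{\otimes k})[z_1^{\pm1},\dots,z_k^{\pm1}]
$$
such that $\Res_{z_2=pz_1}X$ is transparent at $z_2$, that is,
\begin{equation}\label{eq:wheel}
\cR_1(p)\cdot\Res_{z_2=pz_1}X\in1\otimes\End(V^{\otimes k-1})(z_1,z_3,\dots,z_k).
\end{equation}
For $A\in\CA_k$ and $B\in\CA_l$, set
\begin{equation}\label{eq:product}
A*B=\sum[\bz\leftarrow\by,\bx]\,(1\otimes A(\bx))\,[\by,\bx p\leftarrow\bx p,\by]\,(1\otimes B(\by))\,[\bx p,\by p\leftarrow\bz p],
\end{equation}
summed over the splittings of $\bz$ into subsequences $\bx,\by$ of lengths $k,l$.
\end{definition}

This is the product of \cite[Proposition 4.5]{Tale}, written in terms of $\cR$. Condition \eqref{eq:wheel} is the wheel condition of \emph{loc.\ cit.} for the composition $(2,1,\dots,1)$. By symmetry, every $\Res_{z_b=pz_a}X$ is transparent at $z_b$.

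\begin{proposition}\label{prop:algebra}
Formula \eqref{eq:product} makes $\CA^+$ into an associative superalgebra.
\end{proposition}

\begin{proof}
Associativity is a formal consequence of the Yang--Baxter equation, see \cite[Proposition 2.4]{Tale}. The summand with $\bz=(\bx,\by)$ is
\begin{equation}\label{eq:Theta}
\Theta(A\otimes B)=\Big(\prod R_{ab}(x_a/y_b)\Big)\,A\,\Big(\prod R_{ba}(y_b/x_ap)\Big)\,B,
\end{equation}
where the products are suitably ordered and $A,B$ act on the factors labeled $\bx,\by$. The other summands are its translates under $S_{k+l}$. By the Yang--Baxter equation, $\Theta$ commutes with $S_k\times S_l$. So $A*B$ is symmetric.

Apart from the allowed poles, $A*B$ has at most simple poles at $z_a=z_b$. These are absent for any symmetric $X$. Indeed, we may reorder so that $(a,b)=(1,2)$. The leading polar terms of
$$
X(z_2,z_1,\dots)\cR_1(z_2/z_1)=\cR_1(z_2/z_1)X(z_1,z_2,\dots)
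$$
then show that the residue of $X$ equals its own negative.

We check the wheel condition one summand at a time. If $z_a$ and $z_b$ both belong to $\bx$, or both to $\by$, rules (a)--(c) apply directly. The only other poles are at $y_b=px_a$, and by symmetry we may take $a=b=1$. The middle reordering in \eqref{eq:product} touches the first tensor factor only through $\cR_1(y_1/x_1p)$, whose residue is a scalar. So the residue of the product of the three middle factors has the form $1\otimes Y$, as required.
\end{proof}

\subsection{}
For $X\in\CA_k$, define
$$
\widehat X(y)=R_{k0}(z_k/y)\cdots R_{10}(z_1/y)\,X\,R_{01}(y/z_1p)\cdots R_{0k}(y/z_kp).
$$
Write $X\langle y\rangle=X_{1\dots k-1,0}(z_1,\dots,z_{k-1},y)$. Extending $*$ by matrix multiplication in the auxiliary factor, we have
\begin{equation}\label{eq:leibniz}
\widehat{A*B}=\widehat A*\widehat B,\qquad (A*B)\langle y\rangle=\widehat A(y)*B\langle y\rangle+A\langle y\rangle*\widehat B(yp).
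\end{equation}
For the first formula, let $T(\bu)=R_{01}(y/u_1)\cdots R_{0k}(y/u_k)$. Then
$$
\widehat X=\prod_af(z_a/y)\cdot T(\bz)^{-1}XT(\bz p).
$$
Reorderings intertwine the operators $T$. In $T^{-1}(1\otimes A)T$, the $R$--matrices of the factors on which $A$ does not act cancel. The formula follows.

For the second, sort the terms of \eqref{eq:product} according to whether the last variable $y$ is given to $B$ or to $A$. Then use that $\widehat A(y)=[\bx,y\leftarrow y,\bx](1\otimes A)[y,\bx p\leftarrow\bx p,y]$.

\section{Generators and the PBW basis}\label{sec:gen}

\subsection{}
Let $\CA_k^\CO\subset\CA_k$ consist of the elements whose numerator has coefficients in $\CO$. These form a subalgebra. Its reduction is supercommutative, because $\cR$ reduces to $P$.

Say that a tensor $Z\in\End(V^{\otimes k})$ \emph{joins $a$ to $b$} if it carries the $a$--th input to the $b$--th output by the identity. This means that $Z$ becomes $1\otimes Y$ after these two factors are permuted to the front. Since $N\geq2$, we have:
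\begin{equation}\label{eq:mono}
\text{a tensor joining $a$ to both $b$ and $b'\neq b$ is zero,}
\end{equation}
and likewise for two inputs and one output. Indeed, a nonzero entry must have equal indices at $a,b,b'$. Changing the indices at $a$ and $b$ simultaneously preserves the entry up to sign, and destroys this equality.

The reduction of $\CA_k^\CO$ lies in the following $\BK$--vector space $\CC_k$. It consists of the functions $r/\prod_{a\neq b}(z_b-pz_a)$ such that $r$ is invariant under the ordinary action of $S_k$ and joins $a$ to $b$ on the locus $z_b=pz_a$. By a \emph{chain} we mean a specialization $(z_1,\dots,z_\ell)=(y,yp,\dots,yp^{\ell-1})$.

\begin{lemma}\label{lem:chain}
Let $X\in\CC_k$ and $j>\ell$. The iterated residue of $X$ along a chain has no poles involving both $y$ and $z_j$, except for simple ones at $z_j=yp^{-1}$ and $z_j=yp^\ell$.
\end{lemma}

\begin{proof}
The other possible poles are at $z_j=z_a$ with $a\leq\ell$. There the denominator vanishes once for each neighbor of $a$ in the chain. If $a$ has a neighbor, then $r$ vanishes at this point by \eqref{eq:mono}.

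If $1<a<\ell$ we must also show $\partial_jr=0$ there. With all other variables free, $r|_{z_a=z_j=t}$ is divisible by $(t-pz_{a-1})(pt-z_{a+1})$, again by \eqref{eq:mono}. Hence $\partial_jr=-\partial_ar$ at our point. Now $\partial_jr$ joins $a-1$ to $a$, while $\partial_ar$ joins $a-1$ to $j$. So both vanish.
\end{proof}

\subsection{}
For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_u)$ of $k$, take the residue of $X\in\CC_k$ along consecutive chains of lengths $\lambda_1,\dots,\lambda_u$. The result joins $a$ to $a+1$ inside each chain. It is thus a product of cyclic permutations times a tensor
$$
\res_\lambda X\in\End(V^{\otimes u})(y_1,\dots,y_u)
$$
acting on the last factor of each chain. This tensor is invariant under permutations of equal parts of $\lambda$. We write $\tp=\res_{(k)}$ and order partitions lexicographically.

\begin{lemma}\label{lem:classical}
(a) If $\res_{\lambda'}X=0$ for all $\lambda'>\lambda$, then $\res_\lambda X$ is a Laurent polynomial.

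(b) For each $\ell\geq1$, choose even or odd elements of the reduction of $\CA^\CO_\ell$ whose tops form a basis of $\End(V)[y^{\pm1}]$. Then the ordered monomials in all these elements form a basis of $\bigoplus_k\CC_k$.
\end{lemma}

\begin{proof}
(a) Take the residues one chain at a time. By Lemma \ref{lem:chain}, the only poles between the $s$--th chain and a variable not yet specialized are simple, and they lengthen that chain. Up to permutation, the residue at such a pole is $\res_{\lambda'}X$, where $\lambda'$ has parts $\lambda_1,\dots,\lambda_{s-1},\lambda_s+1,1,\dots,1$. Since $\lambda'>\lambda$, these poles are absent.

(b) A product $\xi_1\cdots\xi_u$ with $\xi_s\in\CC_{\lambda_s}$ is a symmetrized tensor product. So $\res_{\lambda'}$ kills it unless $\lambda'$ refines $\lambda$. Moreover, $\res_\lambda$ sends it to the symmetrization of $\tp\xi_1\otimes\dots\otimes\tp\xi_u$ over equal parts. Now apply (a) and induct on $\lambda$.
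\end{proof}

\subsection{}
Let $\CA^\circ\subset\CA^+$ be the subalgebra generated by $\CA_1$. The ring $\CZ_k$ of symmetric Laurent polynomials over $\BF$ acts on $\CA_k$. It preserves $\CA^\circ_k$, because the product map $\CA_1^{\otimes k}\to\CA_k$ is $\CZ_k$--linear. Let $\mathfrak a_k\subset\CZ_k$ be the annihilator of $\CA_k/\CA_k^\circ$.

\begin{lemma}\label{lem:nak}
The ideal $\mathfrak a_k$ contains an element with coefficients in $\CO$ which reduces to $1$.
\end{lemma}

\begin{proof}
If $A\in\CA^\CO_1$ and $B\in\CA_\ell^\CO$, then $\kappa^{-1}[A,B]\in\CA^\CO_{\ell+1}$. Only the summand \eqref{eq:Theta} of a product has a residue along the full chain. In it, one $R$--matrix is replaced by $\kappa P$, and the others reduce to $1$. Writing $B'$ for the top of the reduction of $B$, and taking $A$ even and defined over $\BK$, the top of the reduction of $\kappa^{-1}[A,B]$ is therefore
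$$
A(y)B'(yp)-B'(y)A(yp^\ell).
$$
For $A=E_{ii}y^a$ and $B'=E_{ij}y^b$, this equals $(p^b-\delta_{ij}p^{a\ell})E_{ij}y^{a+b}$. By induction on $\ell$, every element of $\End(V)[y^{\pm1}]$ is the top of the reduction of an element of $\CA^\circ_\ell\cap\CA_\ell^\CO$. Lemma \ref{lem:classical}(b) gives
$$
\CA_k^\CO=(\CA_k^\circ\cap\CA_k^\CO)+(q-1)\CA_k^\CO.
$$
The left side is a finitely generated module over the Noetherian ring $\CO[\bz^{\pm1}]^{S_k}$. We conclude by Nakayama's lemma.
\end{proof}

\begin{lemma}\label{lem:support}
Assume $\CA_l=\CA_l^\circ$ for all $l<k$, and let $\mathbf t\in(\overline\BF{}^\times)^k$ be a zero of $\mathfrak a_k$. Then all ratios $t_a/t_b$ lie in $\Gamma=q^\BZ p^\BZ$.
\end{lemma}

\begin{proof}
If not, we may split $\mathbf t=(\mathbf t',\mathbf t'')$, with lengths $k',k''>0$, so that no $t'_a/t''_b$ lies in $\Gamma$. Extend the map $\Theta$ of \eqref{eq:Theta} linearly over the rational functions in $\bx,\by$. It is a composition of left multiplications by $R$--matrices, taken either in $\End(V^{\otimes k})$ or in $\End(V^{\otimes k'})^\op\otimes\End(V^{\otimes k''})$. By unitarity and \eqref{eq:cross}, $\Theta$ is invertible, and $\Theta^{\pm1}$ have poles only where some $x_a/y_b\in\Gamma$.

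Let $X\in\CA_k$. Then $Z=\Theta^{-1}X$ is symmetric in $\bx$ and in $\by$. Consider the generic point of the divisor $x_2=px_1$. By rules (a)--(c), $\Theta$ sends the tensors whose first component is transparent at $x_2$ to tensors transparent at $x_2$. Both spaces have dimension $N^{2k-2}$, so $\Theta$ identifies them. Thus $Z$ satisfies the wheel condition in $\bx$, and similarly in $\by$.

Choose a product $G(\bx,\by)$ of factors $x_a-\gamma y_b$ with $\gamma\in\Gamma$, symmetric in each group of variables, which clears the mixed poles of $\Theta^{-1}X$ for all $X$. For every $h\in\CZ_{k'}\otimes\CZ_{k''}$ we then have $hGZ\in\CA_{k'}\otimes\CA_{k''}$. Since $X$ is symmetric, the shuffle product sends this tensor to
$$
X\cdot\sum_{\bz=\bx\sqcup\by}(hG)(\bx,\by).
$$
So the sum lies in $\mathfrak a_k$. We have $G(\mathbf t',\mathbf t'')\neq0$. As $\mathbf t'$ and $\mathbf t''$ are disjoint, the functions $h$ separate this splitting of $\mathbf t$ from all the others. Hence the sum is nonzero at $\mathbf t$ for some $h$, a contradiction.
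\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}: generation]
Let $k$ be minimal such that $\mathfrak a_k\neq\CZ_k$, and let $\mathbf t$ be a zero of $\mathfrak a_k$. The ideal is homogeneous. By Lemma \ref{lem:support} we may rescale $\mathbf t$ so that all $t_a\in\Gamma\subset\CO^\times$. The element of Lemma \ref{lem:nak} takes a value in $1+(q-1)\CO$ at $\mathbf t$, which is absurd.
\end{proof}

\subsection{}
For $i,j\in\BZ$, put $E_{ij}=E_{\bar i\bar j}z^{\lfloor(i-1)/N\rfloor-\lfloor(j-1)/N\rfloor}$, where the bars denote residues in $\{1,\dots,N\}$. We give $E_{ij}$ degree $i-j$. For $J\subset\{1,\dots,k\}$, expand $X$ with the variables in $J$ large, and let $\deg_JX$ be the greatest total degree in the factors $J$ that occurs. As in \cite{Tale}, $X$ has \emph{slope} $\leq\mu$ if $\deg_JX\leq\mu|J|$ for all $J$. Since $\deg_JR_{ab}(z_a/z_b)\leq0$, the elements of slope $\leq\mu$ form a subalgebra $\CA_{\leq\mu}$.

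The following elements are modeled on those of \cite[Section 5]{Tale}. Let
$$
\check Q(x)=\sum_{1\leq i,j\leq N}\frac{x^{\delta_{i\leq j}}}{1-x}E_{ii}\otimes E_{jj}.
$$
Given $k\geq1$ and $(i,j)\in\BZ^2/(N,N)\BZ$, put $\mu=(i-j)/k$ and $I_a=E_{i-\lceil\mu(a-1)\rceil,\,i-\lceil\mu a\rceil}$. Define $W_a:V(u_1p,\dots,u_ap)\to V(u_a,\dots,u_1)$ by $W_1=I_1(u_1)$ and
$$
W_a=(1\otimes W_{a-1})\,\cR_1\Big(\frac{u_a}{u_1p}\Big)\cdots\cR_{a-2}\Big(\frac{u_a}{u_{a-2}p}\Big)\,\check Q_{a-1}\Big(\frac{u_a}{u_{a-1}p}\Big)\,(1^{\otimes a-1}\otimes I_a(u_a)).
$$
Summing over the permutations $\bu$ of $\bz$, set
\begin{equation}\label{eq:F}
F^{(k)}_{ij}=\sum_\bu[\bz\leftarrow u_k,\dots,u_1]\,W_k(\bu)\,[\bu p\leftarrow\bz p].
\end{equation}

\begin{lemma}\label{lem:F}
The element $F_{ij}^{(k)}$ lies in $\CA_k^\CO$ and has slope $\leq\mu$. The top of its reduction is a nonzero multiple of $E_{ij}$.
\end{lemma}

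\begin{proof}
It is a symmetrization, and it has only the allowed poles, as in Proposition \ref{prop:algebra}. We show by induction on $k$ that $\Res_{u_b=pu_a}W_k$ is transparent at $u_b$ for $a<b$. If $b<k$ then $a\leq k-2$, and rules (a)--(c) apply. If $b=k$, the residue replaces $\cR_a$ (or $\check Q_a$) by a scalar. The factors to its right act on positions $>a$. So the residue has the form $(1\otimes Y)\cR_1\cdots\cR_{a-1}$, and the last product is the reordering that brings $u_ap$ to the front.

The factor $\check QP$ involving $u_{a-1}$ and $u_a$ has $\deg_J\leq0$. It has $\deg_J\leq-1$ if $J$ contains $u_{a-1}$ but not $u_a$. So a maximal run $u_{\alpha+1},\dots,u_\beta$ in $J$ contributes at most
$$
\lceil\mu\beta\rceil-\lceil\mu\alpha\rceil-\delta_{\beta<k}\leq\mu(\beta-\alpha).
$$
After reduction, only the term $\bu=\bz$ has a residue along the full chain. The top is $I_1(y)I_2(yp)\cdots I_k(yp^{k-1})$, which is a power of $p$ times $E_{ij}$.
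\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}: the basis]
By Lemmas \ref{lem:classical}(b) and \ref{lem:F}, the ordered monomials have independent reductions, so they are independent. Fix $\mu$, $k$ and the total degree. If $X\in\CC_k$ has slope $\leq\mu$, then $\res_\lambda X$ has degree $\leq\mu\lambda_s$ in its $s$--th factor. By Lemma \ref{lem:classical}(a), the dimension of the space of such $X$ is at most the (finite) number of ordered monomials of the given degrees in the $F^{(l)}_{ij}$ with $i-j\leq\mu l$. The same bound then holds for $\CA_{\leq\mu}$, so these monomials form a basis of $\CA_{\leq\mu}$. Finally, $\CA^+=\bigcup_\mu\CA_{\leq\mu}$.
\end{proof}

\section{Quantum affine and toroidal $\fgl_{n|m}$}\label{sec:quantum}

\subsection{}\label{sub:nondeg}
Let $B=B^+\otimes B^0\otimes B^-$ be a $\BZ$--graded superalgebra. We assume that $B^0$ is a subalgebra in degree $0$, that $B^\pm$ are subalgebras generated in degree $\pm1$, and that
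$$
B^0B^+_1\subset B_1^+B^0,\qquad B^-_{-1}B^0\subset B^0B^-_{-1}.
$$
The projection $\pi:B\to B^0$ is a map of $B^0$--bimodules which kills $B^+_{>0}B$ and $BB^-_{<0}$. We call the decomposition \emph{non-degenerate} if for all $d>0$:
\begin{itemize}
\item for $0\neq u\in B_d^+B^0$, we have $B^-_{-1}u\not\subset BB^-_{<0}$;
\item for $0\neq u\in B^0B^-_{-d}$, we have $uB_1^+\not\subset B^+_{>0}B$.
\end{itemize}

\begin{lemma}\label{lem:ideal}
If $B$ is non-degenerate and $I\subset B$ is a nonzero ideal, then $\pi(I)$ is a nonzero ideal of $B^0$.
\end{lemma}

\begin{proof}
Take $0\neq u\in I$, and a nonzero component $u'\in B^+_dB^0B^-_{-e}$ of $u$ with $d+e$ minimal. Write $u'=\sum u_tv_t$, with $0\neq u_t\in B_d^+B^0$ and independent $v_t\in B^-_{-e}$. Iterating the first condition gives $a\in B^-_{-d}$ such that $w=\sum\pi(au_t)v_t\neq0$. Iterating the second gives $b\in B^+_e$ such that $\pi(wb)\neq0$. For degree reasons, $\pi(aub)=\pi(au'b)=\pi(wb)$.
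\end{proof}

\subsection{}
Let $c,\bc$ be invertible central elements. When $y$ is the argument of a series carrying the sign $\e\in\{+,-\}$, we write
$$
y_\e=y,\qquad y_{-\e}=yc,
$$
and we expand rational functions in powers of $y^{-\e}$.

Let $\rho\in1+x^{-1}\CO[[x^{-1}]]$ be the solution of $\rho(x/p)=f(x)\rho(x)$. Put $\CR^+(x)=\rho(x)R(x)$ and $\CR^-(x)=\CR^+_{21}(1/x)^{-1}$. Both are scalar multiples of $R(x)$, chosen so that for either sign and any $Z$,
\begin{equation}\label{eq:rho}
\CR^\e_{01}(x)^{-1}\,Z\,\CR^\e_{01}(x/p)=R_{10}(1/x)\,Z\,R_{01}(x/p).
\end{equation}

\begin{definition}
The superalgebra $\CE$ is generated by $c^{\pm1},\bc^{\pm1}$ and the coefficients of even series $L^\pm(y)\in\CE\otimes\End(V)[[y^{\mp1}]]$. We require $L^+(\infty)$ to be upper triangular and $L^-(0)$ to be lower triangular, with mutually inverse diagonal entries $\psi_i^{-1}$ and $\psi_i$. We also require, for all signs $\e,\e'$,
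\begin{equation}\label{eq:RTT}
\CR^\e(x_-/y_-)L_1^\e(x)L_2^{\e'}(y)=L_2^{\e'}(y)L_1^\e(x)\CR^\e(x_+/y_+).
\end{equation}
The half $\CE^\pm$ is generated by $L^\pm$, $c^{\pm1}$, $\bc^{\pm1}$ and the $\psi_i^{\pm1}$.
\end{definition}

For $\e=\e'$ the scalar factors cancel, and either expansion of $R$ may be used. The factor $\rho$ is only a normalization, see Remark \ref{rem:rho}.

\begin{lemma}\label{lem:pbw}
The $\CO$--subalgebra spanned by products of the generators of $\CE$ is a free $\CO$--module. Its reduction is the free supercommutative algebra over $\BK[c^{\pm1},\bc^{\pm1},\psi_i^{\pm1}]$ on the remaining coefficients of $L^\pm$.
\end{lemma}

\begin{proof}
This is the usual PBW theorem (see \cite{GM,LWZ}), whose proof does not depend on the parities or on $\rho$. By the Yang--Baxter equation, \eqref{eq:RTT} is a consistent rule for moving $L^+$ past $L^-$. Thus $\CE$ is the tensor product of its halves over $\BF[c^{\pm1},\bc^{\pm1},\psi_i^{\pm1}]$.

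After the $\psi_i$ are factored out, each half is positively graded with finitely many generators in each degree. Its relations reduce to supercommutativity, so ordered monomials span by Nakayama's lemma.

For independence, let $L^\pm(y)$ act on $V(\bz)$ by $R_{01}(y/z_1)\cdots R_{0k}(y/z_k)$. The coefficients of $(L^\pm-1)/\kappa$ reduce to a basis of a Borel subalgebra of $\fgl(V)[z^{\pm1}]$. Its enveloping algebra acts faithfully on the sum of these modules over all $k$.
\end{proof}

\subsection{}
Split $V=V'\oplus V''$, where $V'=\BF v_1$ and $V''$ is spanned by the other basis vectors. Write the block Gauss decomposition as
$$
L^\e=(1+\ssf^\e)\,\sK^\e\,(1+\se^\e),\qquad \sK^\e=\diag(k^\e,L'^\e),
$$
so that $\se^\e$ is a row and $\ssf^\e$ is a column. Set
$$
\sx^+(z)=\se^+(z)-\se^-(z/c),\qquad \sx^-(w)=\ssf^+(w/c)-\ssf^-(w).
$$
Up to signs and powers of $c$, the coefficients of $\sx^\pm$ are exactly those of the $\se^\e$ and $\ssf^\e$. Let $\CN^\pm$ be the $\BF$--algebra generated by the coefficients of $\sx^\pm$.

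\begin{lemma}\label{lem:gauss}
(a) The $L'^\pm$ satisfy \eqref{eq:RTT} for $V''$. The series $k^\e(x)$ commutes with $k^{\e'}(y)$ and with $L'^{\e'}(y)$ up to scalar series, which equal $1$ if $\e=\e'$.

(b) For either sign of $k$ and $L'$, we have
\begin{align*}
k(y)^{-1}\sx^+(z)k(y)&=r_1(y_+/z)\sx^+(z),& L_0'(y)^{-1}\sx_1^+(z)L_0'(y)&=\sx_1^+(z)R_{10}(z/y_+),\\
k(y)\sx^-(w)k(y)^{-1}&=r_1(y_-/w)\sx^-(w),& L_0'(y)\sx_1^-(w)L_0'(y)^{-1}&=R_{10}(w/y_-)\sx_1^-(w).
\end{align*}

(c) With $\Pi^\e(y)=k^\e(y)^{-1}L_2'^\e(y)P$, we have
$$
[\sx_1^+(z),\sx_2^-(w)]=\kappa\big(\delta(z/wc)\Pi^-(w)-\delta(zc/w)\Pi^+(z)\big).
$$

(d) The algebra $\CN^\pm$ is spanned by ordered monomials in the coefficients of $\sx^\pm$.
\end{lemma}

\begin{proof}
Write \eqref{eq:RTT} as $\sigma R(u)L_1L_2=L_2L_1R(v)$, where $u=x_-/y_-$, $v=x_+/y_+$ and $\sigma$ is a scalar series. Grade $V\otimes V$ by the number of factors $V''$. The block Gauss decomposition of $L_1L_2$ for this grading is $\sF_{12}\sK_{12}\sE_{12}$, where
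\begin{gather*}
\sF_{12}=(1+\ssf_1)(1+\sK_1\ssf_2\sK_1^{-1}),\qquad \sE_{12}=(1+\sK_2^{-1}\se_1\sK_2)(1+\se_2),\\
\sK_{12}=\sK_1(1+[\se_1,\ssf_2])\sK_2 .
\end{gather*}
Since $R$ preserves the grading, uniqueness of the decomposition gives
$$
R(u)\sF_{12}=\sF_{21}R(u),\qquad \sigma R(u)\sK_{12}=\sK_{21}R(v),\qquad R(v)\sE_{12}=\sE_{21}R(v).
$$
The diagonal blocks $V'V'$, $V'V''$ and $V''V''$ of the middle equation give (a). Its block $V''V'\to V'V''$ then gives
\begin{equation}\label{eq:ef}
[\se_1,\ssf_2]=\frac{\kappa v}{1-v}\Pi^{\e'}(y)-\frac{\kappa u}{1-u}\Pi^\e(x).
\end{equation}
The parts of degree $\pm1$ of the outer equations give
\begin{align*}
k(x)^{-1}\se_2k(x)&=r_1(v)\se_2-\tfrac\kappa{1-v}\se_1P,& L_2'^{-1}\se_1L_2'&=\se_1R(v)-\tfrac{\kappa v}{1-v}P\se_2,\\
k(x)\ssf_2k(x)^{-1}&=r_1(u)\ssf_2-\tfrac{\kappa u}{1-u}P\ssf_1,& L_2'\ssf_1L_2'^{-1}&=R(u)\ssf_1-\tfrac\kappa{1-u}\ssf_2P.
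\end{align*}
Expand each of these according to the sign of the conjugating series. The last terms cancel when we form $\sx^\pm$, which proves (b). Adding \eqref{eq:ef} over the four pairs of signs proves (c), because the two expansions of $v/(1-v)$ differ by $\delta(v)$.

The remaining block of the third equation reads
$$
r_1(v)\cdot k(y)^{-1}\se_1k(y)\cdot\se_2=k(x)^{-1}\se_2k(x)\cdot\se_1R(v).
$$
Eliminate $k$ using the formulas above. We find that the commutator of the coefficients of $z^a$ and $z^b$ in $\sx^+$ is $q-1$ times an $\CO$--linear combination of products of two coefficients, whose exponents $a',b'$ satisfy $|a'|+|b'|\leq|a|+|b|$. Words of a given length with bounded sum of absolute exponents span a finitely generated $\CO$--module. Nakayama's lemma proves (d) for $\CN^+$. For $\CN^-$, use the first equation instead.
\end{proof}

\subsection{}\label{sub:tower}
Iterate this construction, with $L_{(1)}=L$ and $L_{(i+1)}=L'_{(i)}$. We obtain series $k_i^\pm$ and algebras $\CN_i^\pm$, and the full Gauss decomposition $L^\pm=\sF^\pm\diag(k_1^\pm,\dots,k_N^\pm)\sE^\pm$. For $0<i<N$, let $X_i^\pm$ be the first entry of the series $\sx^\pm$ attached to $L_{(i)}$. It is built from the entries $\sE_{i,i+1}$, respectively $\sF_{i+1,i}$.

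Let $\CE_{(i)}$ be generated by $c^{\pm1},\bc^{\pm1},k_1^\pm,\dots,k_{i-1}^\pm$ and $L^\pm_{(i)}$. Thus $\CE_{(1)}=\CE$. The algebra $\CA^0:=\CE_{(N)}$ is generated by the central elements and the $k_j^\pm$.

\begin{proposition}\label{prop:tower}
For $0<i<N$, there is a non-degenerate decomposition
$$
\CE_{(i)}=\CN_i^+\otimes\CE_{(i+1)}\otimes\CN_i^-.
$$
The algebra $\CA^0$ has a basis of ordered monomials in the non-constant coefficients of the $k_j^\pm$ over $\BF[c^{\pm1},\bc^{\pm1},\psi_j^{\pm1}]$. The algebra $\CE$ is generated by $\CA^0$ and the $X_i^\pm$.
\end{proposition}

\begin{proof}
For $j<i$, conjugation by $k_j$ rescales $L_{(i)}$, so $k_j$ commutes with $\CN_i^\pm$. By Lemma \ref{lem:gauss}, the product map is surjective, and every factor is spanned by ordered monomials in the Gauss coordinates. These coordinates reduce to another system of free generators of the algebra in Lemma \ref{lem:pbw}. So the monomials are independent. This proves the decomposition and the statement on $\CA^0$.

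By Lemma \ref{lem:gauss}(b), every entry of $\sx^\pm$ is obtained from the first one by conjugating with $L_{(i+1)}$. This proves the last statement.

For non-degeneracy, let $0\neq u=\sum u_th_t$, where the $u_t\in\CN_i^+$ are ordered monomials of degree $d>0$ and $h_t\in\CE_{(i+1)}$. Scale $u$ to have a nonzero reduction $\bar u$. We must show that $\kappa^{-1}\sum[u_t,\sx^-(w)]h_t\neq0$.

By Lemma \ref{lem:gauss}(c), its reduction has the form $\partial^-\bar u\cdot\Pi^-(w)-\partial^+\bar u\cdot\Pi^+(w/c)$. Here $\partial^\pm\bar u$ are Laurent polynomials in $w$ whose coefficients are, up to units, the partial derivatives of $\bar u$ in the coefficients of $\sx^+$. They are nonzero. The matrices $\Pi^\pm$ are invertible and have degree $\pm1$ in $\psi_i$. Hence the part of top degree in $\psi_i$ is nonzero. The second condition is proved in the same way.
\end{proof}

\subsection{}\label{sub:toroidal}
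For $i,j\in\BZ$, define
$$
g_{ji}(x)=\begin{cases}r_j(xp^{-t})&\text{if }j=i+Nt\\ r_j(p^t/x)&\text{if }j=i+1+Nt\\ 1&\text{otherwise}\end{cases}
\qquad\qquad G_{ji}=\frac{g_{j+1,i}}{g_{ji}}.
$$
Let $\widehat U$ be generated by the invertible central elements $c,\bc$, invertible elements $\psi_j$ with $\psi_{j+N}=\bc\psi_j$, and the coefficients of series
$$
x_i^\pm(z)\in\widehat U[[z^{\pm1}]],\qquad \ph_i^\pm(y)\in(\psi_i/\psi_{i+1})^{\pm1}+y^{\mp1}\widehat U[[y^{\mp1}]]\qquad(0\leq i<N).
$$
The $x_i^\pm$ are odd if $s_i\neq s_{i+1}$, and all other generators are even. The $\psi_j$ commute with each other and with the $\ph$'s, and $\psi_jx_i^\pm\psi_j^{-1}=g_{ji}(\infty)^{\pm1}x_i^\pm$. The remaining relations are
\begin{gather}
\begin{aligned}
\ph_j^\e(y)^{-1}x_i^+(z)\ph_j^\e(y)&=G_{ji}(y_+/z)\,x_i^+(z),\\
\ph_j^\e(y)x_i^-(w)\ph_j^\e(y)^{-1}&=G_{ji}(y_-/w)\,x_i^-(w),
\end{aligned}\label{eq:T1}\\
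[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}\kappa\big(\delta(z/wc)\ph_i^-(w)-\delta(zc/w)\ph_i^+(z)\big),\label{eq:T2}\\
\ph_j^\e(x)^{-1}\ph_i^{\e'}(y)\ph_j^\e(x)=\frac{G_{ji}(x_+/y_+)}{G_{ji}(x_-/y_-)}\,\ph_i^{\e'}(y).\label{eq:T3}
\end{gather}
These are the usual relations, with all spectral variables inverted.

We recall the standard construction of the reduced algebra (\cite{E,Red,NT}). One has $\widehat U=\widehat U^+\otimes U^0\otimes\widehat U^-$, with $\widehat U^\pm$ free on the coefficients of the $x_i^\pm$. For $u\in\widehat U^+$,
$$
[u,x_j^-(w)]=\partial_j^-u(wc)\,\ph_j^-(w)-\partial_j^+u(w/c)\,\ph_j^+(w/c).
$$
Let $J^+$ be the largest graded subspace of $\widehat U^+_{>0}$ stable under the coefficients of all $\partial_j^+$, and define $J^-$ symmetrically. These are the radicals of the Drinfeld pairing, or equivalently the kernels of the maps to the scalar shuffle algebra. Then
$$
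\UU:=\widehat U/(J^+,J^-)=U^+\otimes U^0\otimes U^-,\qquad U^\pm=\widehat U^\pm/J^\pm.
$$
This decomposition is non-degenerate. Indeed, grade $U^0$ by $\deg\psi_j=-j$ and $\deg\ph_j^\pm=\pm1$. The part of top degree of $\sum[u_t,x_j^-(w)]h_t$ involves only $\partial_j^+$, and $\ph_j^+$ is invertible.

For $n\neq m$ and $N\geq4$, the $J^\pm$ are generated by the quadratic and Serre relations (\cite{Red}, \cite[Theorem 3.3]{NT}). One thus recovers the algebra of \cite{BM1,BM2}, with $p=(d/q)^{n-m}$ up to the choice of $d^{\pm1}$. For $n=m$ that parametrization would force $p=1$, whereas our $p$ remains generic.

\section{The double shuffle algebra}\label{sec:double}

\subsection{}
Let $p_-=p^{-1}q^{-2\nu}$. As in \cite[Definition 6.2]{Tale}, let $\CA^-$ be the algebra $\CA^+$ with $p$ replaced by $p_-$, transported along $X\mapsto D_1\cdots D_kX$. Theorem \ref{thm:A} applies to it. In its product \eqref{eq:Theta}, the middle $R$--matrices are
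$$
\tR^-_{12}(x)=D_2R_{21}(1/xp_-)D_2^{-1},
$$
and by \eqref{eq:cross} this is the $\star$--inverse of $R_{12}(x/p)$.

We write $X^+$ and $Y^-$ for elements of $\CA^+$ and $\CA^{-,\op}$. Those of degree one are collected into even matrix series $\bX(z)$ and $\bY(w)$. By definition, $X^+$ is the constant term of $\str(X(z)\bX(z))$, and $Y^-$ is that of $\str(Y(w)\bY(w))$. Put $\tL^\e(y)=L^\e(yp)^{-1}$.

\begin{definition}\label{def:double}
The superalgebra $\CA$ is generated by $\CA^+$, $\CE$ and $\CA^{-,\op}$. The elements $c,\bc$ are central, and for all $X\in\CA_1$ and both signs $\e$ we impose
\begin{gather}
L_0^\e(y)^{-1}X^+L_0^\e(y)=\widehat X(y_+)^+,\label{eq:D1}\\
L_0^\e(y)\bY_1(w)L_0^\e(y)^{-1}=R_{10}(w/y_-)\bY_1(w)R_{01}(y_-/wp),\label{eq:D2}\\
[X^+,\bY(w)]=\sum_\e\e\,\bc^{-\e}L^\e(y)X(y_+)\tL^\e(y)\Big|_{y_-=w}.\label{eq:D3}
\end{gather}
\end{definition}

\begin{proposition}\label{prop:double}
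We have $\CA=\CA^+\otimes\CE\otimes\CA^{-,\op}$, and this decomposition is non-degenerate.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\CA'$ be defined like $\CA$, but with $\CA^\pm$ replaced by the tensor algebras $T^\pm$ on their degree one parts. The relations move $X^+$ to the left of $L^{-1}$, move $\bY$ to the right of $L^{-1}$, and move $\bY$ to the right of $X^+$.

Up to a scalar, the right sides of \eqref{eq:D1} and \eqref{eq:D2} have the form $R_{01}^{-1}(\cdot)R_{01}$, with spectral parameters $y_+$ and $y_-$ respectively. By the Yang--Baxter equation, the first two rules are therefore compatible with the right and left $R$--matrices in \eqref{eq:RTT}. They are also compatible with the conditions on $L^+(\infty)$ and $L^-(0)$.

The only other ambiguity is $\bY_1L_0^{-1}X^+$. Put $\Omega(X)=L^{\e'}(t)X(t_+)\tL^{\e'}(t)$. Applying \eqref{eq:RTT} twice, and then \eqref{eq:rho}, gives
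\begin{equation}\label{eq:cov}
L_0^\e(y)^{-1}\,\CR_{01}^\e(y_-/t_-)^{-1}\,\Omega_1(X)\,\CR^\e_{01}(y_-/t_-p)\,L_0^\e(y)=\Omega_1\big(\widehat X(y_+)\big).
\end{equation}
For $t_-=w$, this resolves the ambiguity. By the diamond lemma, $\CA'=T^+\otimes\CE\otimes T^-$.

\emph{Step 2.} Let $K^\pm\subset T^\pm$ be the kernels of the maps to the shuffle algebras, which are surjective by Theorem \ref{thm:A}. By the first formula in \eqref{eq:leibniz}, relation \eqref{eq:D1} holds in all degrees modulo $K^+$. In particular $\CE K^+\subset K^+\CE$.

Now take the commutator of $\bY$ with a product of generators, and move each $L$ to the left and each $\tL$ to the right. The second formula in \eqref{eq:leibniz} shows that, modulo $K^+\CE$,
\begin{equation}\label{eq:der}
[X^+,\bY_0(w)]=\sum_\e\e\,\bc^{-\e}L_0^\e(y)\,X\langle y_+\rangle^+\,\tL_0^\e(y)\Big|_{y_-=w}
\end{equation}
for any element of $T^+$ with image $X\in\CA_k$. The right side depends only on the rational function $X$. Hence $K^+\otimes\CE\otimes T^-$ is a two-sided ideal of $\CA'$.

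\emph{Step 3.} Let $\circ$ denote the product of $\CA'^{\,\op}\otimes\End(V)$. By cyclicity of the supertrace, \eqref{eq:D3} is equivalent to
$$
[\bX(z),Y^-]=\sum_\e\e\,\bc^{-\e}\,\tL^\e(y)\circ Y(y_-)\circ L^\e(y)\Big|_{y_+=z}.
$$
Put $x=y_-/w$. Relation \eqref{eq:D2} can be written in the two forms
\begin{align*}
R_{01}(x)L_0\bY_1&=f(x)\bY_1R_{01}(x/p)L_0,\\
\bY_1\tL_0R_{10}(1/x)&=f(x)\tL_0R_{10}(1/xp)\bY_1.
\end{align*}
Multiply the first on the left by $\tR^-_{01}(x)Y_1/f(x)$, and the second on the right by $Y_1\tR^-_{10}(1/x)/f(x)$. Take the constant term in $w$ of the supertrace over the factor $1$. Since $\tR^-$ is a $\star$--inverse, we get
\begin{align*}
L_0\circ Y^-&=\big(\tR^-_{01}(x)Y_1R_{01}(x)/f(x)\big)^-\circ L_0,\\
Y^-\circ\tL_0&=\tL_0\circ\big(R_{10}(1/x)Y_1\tR^-_{10}(1/x)/f(x)\big)^-.
\end{align*}
Apart from the scalar $1/f$, these are the two operations which occur in \eqref{eq:leibniz} for $\CA^-$. So Step 2 applies in the opposite algebra. It gives $K^-\CE\subset\CE K^-$ and, modulo $\CE K^-$,
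\begin{equation}\label{eq:der2}
[\bX_0(z),Y^-]=\sum_\e\e\,\bc^{-\e}\,\tL_0^\e(y)\circ\Big(\frac{Y\langle y_-\rangle}{\prod_{a<k}f(w_a/y_-)}\Big)^-\circ L_0^\e(y)\Big|_{y_+=z}.
\end{equation}
Thus $T^+\otimes\CE\otimes K^-$ is also an ideal, and the decomposition of $\CA$ follows.

\emph{Step 4.} Let $u=\sum X_t^+h_t$, where $0\neq X_t\in\CA_k$ and the $h_t\in\CE$ are independent and homogeneous in $\bc$. Suppose $\sum[X_t^+,\bY(w)]h_t=0$. By \eqref{eq:der}, the terms of lowest degree in $\bc$ give
$$
{\sum}'X_t\langle y\rangle^+\,\tL^+(y)\,h_t=0,
$$
where the sum is over the $h_t$ of lowest degree. The constant term of $\tL^+$ is triangular with invertible diagonal, so $\tL^+$ is invertible for $\circ$ as well. Canceling it, we obtain $\sum'X_t\langle y\rangle\otimes h_t=0$. This is absurd, since the expansion of a nonzero rational function is nonzero. The second condition follows from \eqref{eq:der2} in the same way.
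\end{proof}

\subsection{}
Let $c_1=c\otimes1$ and $c_2=1\otimes c$. We let $c,\bc$ be group-like, and set
\begin{gather*}
\Delta L^+(x)=(1\otimes L^+(xc_1))(L^+(x)\otimes1),\qquad \Delta L^-(x)=(1\otimes L^-(x))(L^-(xc_2)\otimes1),\\
\Delta X^+=X^+\otimes1+\bc^{-1}L^+(z/c)X(z/c)\tL^+(z/c),\\
\Delta\bY(w)=1\otimes\bY(w)+(1\otimes\bc L^-(w))(\bY(wc_2)\otimes1)(1\otimes\tL^-(w)).
\end{gather*}
The last term of $\Delta X^+$ is read as an element of the completion of $\CE^+\otimes\CA_1$. Define
$$
\langle L_1^+(x),L_2^-(y)\rangle=\CR^+(x/y)^{-1},\qquad \langle X^+,\bY(w)\rangle=X(w).
$$
The elements $c,\bc$ pair through the counit, and elements of $\CA^\pm_1$ pair to zero with $\CE^\mp$.

\begin{proposition}\label{prop:hopf}
These formulas define topological bialgebra structures on $\CA^+\CE^+$ and $\CE^-\CA^{-,\op}$, and a skew pairing between them. The algebra $\CA$ is their Drinfeld double, with the two copies of $c,\bc,\psi_i$ identified.
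\end{proposition}

\begin{proof}
This is an instance of double bosonization (\cite{Ma}). First replace $\CA^\pm$ by $T^\pm$. Identity \eqref{eq:cov} for $\e=\e'$ shows that $\Delta$ preserves \eqref{eq:D1} for $\e=+$ and \eqref{eq:D2} for $\e=-$. So the degree one parts are Yetter--Drinfeld modules over $\CE^\pm$, and our algebras are the bosonizations of $T^\pm$.

Pair the coaction on $\bY$ with $L^+$, or the coaction on $X^+$ with $(L^-)^{-1}$. In both cases the result is the operator \eqref{eq:rho}, which defines the actions. So the two modules are dual, and the pairing extends. On generators, the relation of the double
$$
\langle a_1,b_1\rangle a_2b_2=b_1a_1\langle a_2,b_2\rangle
$$
gives the mixed case of \eqref{eq:RTT}, the other halves of \eqref{eq:D1}--\eqref{eq:D2}, and \eqref{eq:D3}. Thus the double is $\CA'$.

In particular, $a_1\langle a_2,\bY\rangle$ is the term $\e=+$ of \eqref{eq:der}. By induction on the degree, $K^+$ is the radical of the pairing on $T^+$. Likewise $K^-$ is the radical on $T^-$, by \eqref{eq:der2}. Hence $K^\pm$ generate bi-ideals, and all the structures descend.
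\end{proof}

\subsection{}
To compare $\CA$ with the toroidal algebra, we need two short lemmas.

\begin{lemma}\label{lem:corner}
Let $L=\sF\diag(k_j)\sE$ be a Gauss decomposition, and let $x$ be a homogeneous element of the ambient algebra.
\begin{itemize}
\item If $L^{-1}xL$ is upper triangular, its diagonal entries are $k_j^{-1}xk_j$, and $x$ commutes with $\sF$.
\item If $LxL^{-1}$ is lower triangular, its diagonal entries are $k_jxk_j^{-1}$, and $x$ commutes with $\sE$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sK=\diag(k_j)$. The matrix $\sF^{-1}x\sF=\sK\sE(L^{-1}xL)\sE^{-1}\sK^{-1}$ is lower triangular with diagonal $x$, and it is also upper triangular. The second case is the same, with $\sE x\sE^{-1}$.
\end{proof}

\begin{lemma}\label{lem:irred}
Let $W\subset\End(V)$ be a nonzero sub-superspace. Suppose that for each $X\in W$, all entries of $X_0PR_{01}(1/p)$ with respect to the factor $0$ lie in $W$. Then $W=\End(V)$.
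\end{lemma}

\begin{proof}
The $(j,b)$ entry of $PR_{01}(1/p)$ is $\pm E_{bj}$ for $j\neq b$, and it is $\pm\diag(a_{ib}(1/p))_i$ for $j=b$. These entries span $\End(V)$ by \eqref{eq:cross}. If $X\in W$ is homogeneous and $X_{ab}\neq0$, then the $(a,b)$ entry of $X_0PR_{01}(1/p)$ is an invertible diagonal matrix plus off-diagonal terms in row $b$. So $W$ contains an even invertible matrix. Applying the hypothesis to that matrix gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In view of Propositions \ref{prop:double} and \ref{prop:hopf}, it remains to construct the isomorphism. In addition to the series of Subsection \ref{sub:tower}, put
$$
X_0^+(z)=\sum_{k\in\BZ}(E_{1N}z_1^k)^+z^{-k},\qquad X_0^-(w)=\bY(w)_{1N},\qquad k_0^\pm(y)=\bc^{\pm1}k_N^\pm(yp).
$$
We claim that for suitable constants $\gamma_i\in\BF^\times$, the assignment
\begin{equation}\label{eq:Phi}
x_i^+\mapsto X_i^+,\qquad x_i^-\mapsto\gamma_iX_i^-,\qquad \ph_i^\pm\mapsto k_{i+1}^\pm/k_i^\pm,
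\end{equation}
which fixes $c,\bc,\psi_j$, defines a homomorphism $\Phi:\widehat U\to\CA$.

\emph{The relations.} In the factor $0$, the matrices $R_{10}E_{11}^{(1)}$ and $E^{(1)}_{NN}R_{01}$ are upper triangular, while $E_{11}^{(1)}R_{10}$ and $R_{01}E^{(1)}_{NN}$ are lower triangular. Here the superscript indicates the factor $1$. By \eqref{eq:D1}--\eqref{eq:D2}, Lemma \ref{lem:corner} applies to $X_0^\pm$ and $L^\e$. By Lemma \ref{lem:gauss}(b), it applies to $X_i^\pm$ and $L^\e_{(i+1)}$ for $i>0$.

Reading off the diagonal entries, and using Lemma \ref{lem:gauss}(a)--(b) for $j\leq i$, we obtain for all $i,j$:
$$
k_j(y)^{-1}X_i^+(z)k_j(y)=g_{ji}(y_+/z)X_i^+(z),\qquad k_j(y)X_i^-(w)k_j(y)^{-1}=g_{ji}(y_-/w)X_i^-(w).
$$
This gives \eqref{eq:T1} and the relations involving $\psi_j$. Lemma \ref{lem:corner} also shows that $X_i^\pm$ commutes with $X_j^\mp$ for $j>i$, which is \eqref{eq:T2} for $i\neq j$.

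For $i=j>0$, relation \eqref{eq:T2} is the first entry of Lemma \ref{lem:gauss}(c). For $i=j=0$, it is the $(1,N)$ entry of \eqref{eq:D3}, because $L_{11}=k_1$ and $(L^{-1})_{NN}=k_N^{-1}$.

Finally, conjugate \eqref{eq:T2} by $\ph_j^\e(x)$. The two delta functions can be separated, since $\CA$ is free over $\BF[c^{\pm1}]$. This yields \eqref{eq:T3}.

\emph{The Cartan part.} On the $r$--th logarithmic coefficients, the passage from $k_1^\pm,\dots,k_N^\pm$ to $\ph_0^\pm,\dots,\ph_{N-1}^\pm$ is linear, with determinant $1-p^{\mp r}\neq0$ up to sign. By Proposition \ref{prop:tower}, $\Phi$ maps $U^0$ isomorphically onto $\CA^0$.

\emph{Surjectivity.} By Proposition \ref{prop:tower}, the image contains $\CE$. Let $W$ be the space of $X\in\End(V)$ such that $(Xz^k)^+$ lies in the image for all $k$. It contains $E_{1N}$.

The function $\widehat X(y)$ has simple poles at $y=z$ and $y=zp$. So its coefficient of $y^{-r}$, for $r\geq1$, has the form $z^r(A+p^rB)$, where $A$ is a nonzero multiple of $X_0PR_{01}(1/p)$. Taking $r=1,2$ in \eqref{eq:D1}, we see that $W$ satisfies the hypothesis of Lemma \ref{lem:irred}. Hence $W=\End(V)$.

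Similarly, consider those $Y\in\End(V)$ such that all coefficients of $\str(Y\bY(w))$ lie in the image. By \eqref{eq:D2}, their annihilator is stable under the operators of Lemma \ref{lem:irred}. It is a proper subspace, because $\bY(w)_{1N}$ lies in the image, so it is zero. By Theorem \ref{thm:A}, $\Phi$ is surjective.

\emph{The kernel.} Let $\pi_\CA$ be the composition of the projections
$$
\CA\to\CE_{(1)}\to\CE_{(2)}\to\dots\to\CE_{(N)}=\CA^0
$$
given by Propositions \ref{prop:double} and \ref{prop:tower}. Each of these is a bimodule map over its target. So $\pi_\CA$ kills $X_i^+\CA$ and $\CA X_i^-$ for all $i$. It follows that $\pi_\CA\circ\Phi=\Phi\circ\pi_U$, where $\pi_U:\widehat U\to U^0$ is the projection.

The ideal $(J^+,J^-)$ is killed by $\pi_U$. Its image under $\Phi$ is an ideal of $\CA$ killed by $\pi_\CA$, and therefore vanishes by repeated use of Lemma \ref{lem:ideal}. So $\Phi$ descends to $\UU$. The kernel of the resulting map is killed by $\pi_U$, because $\Phi$ is injective on $U^0$. By Lemma \ref{lem:ideal}, this kernel is zero.
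\end{proof}

\begin{remark}\label{rem:rho}
In \cite{Tale}, the RTT relations have $\rho=1$, and the action of $L^+$ on $\CA_1$ carries an extra factor $1/f$. This is a change of generators in the same algebra. Since $pq^{2\nu}$ is not a root of unity, each $r$ admits a combination of the $r$--th coefficients of the $\log k_j^+$ which commutes with $X_i^\pm$ for $i>0$, but not with $X_0^+$. Multiplying $L^+(y)$ by a suitable exponential of these elements divides the right side of \eqref{eq:D1} for $\e=+$ by $f(z/y)$, and turns $\rho$ into $1$.
\end{remark}

\end{document}
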